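\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\sgc}{sgc_2}
\DeclareMathOperator{\tr}{tr}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\title[Delayed in-splits and bounded lag]{Delayed in-splits, bounded lag, and shift equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Eilers and Ruiz left open the problem of finding local geometric moves on graphs which generate shift equivalence.
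We show that a geometric move exists: it suffices to let the balanced in-split act on vertices whose futures agree only after a delay.
We also show that no family of moves of bounded lag suffices.
In fact, for every $\ell$ there are arbitrarily many shift equivalent primitive matrices whose $k$'th powers define pairwise nonconjugate shifts for each $k\leq \ell$.
This strengthens Kim and Roush's counterexample to Williams' conjecture and requires no machine computation.
As a consequence, one-sided shifts of finite type with conjugate higher powers need not have strong shift equivalent matrices, which answers a question of Brix and Ruiz.
\end{abstract}

\maketitle

\section{Introduction}

Williams~\cite{Williams} studied conjugacy of shifts of finite type through two relations on square nonnegative integer matrices.
A \emph{shift equivalence of lag $\ell$} from $A$ to $B$ is a pair $(R,S)$ of nonnegative integer matrices with
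\begin{equation}\label{eq:SE}
 AR=RB,\qquad BS=SA,\qquad RS=A^\ell,\qquad SR=B^\ell,
\end{equation}
and \emph{strong shift equivalence} is the relation generated by the shift equivalences of lag one.
The second relation characterizes conjugacy, while the first characterizes conjugacy of all sufficiently high powers.
Kim and Roush proved that the relations differ, first for reducible matrices~\cite{KR92} and then for primitive ones~\cite{KR99}, see also~\cite{Wagoner00}.

On graphs, conjugacy is generated by out-splits and in-splits.
Eilers and Ruiz~\cite{ER} have proposed similar descriptions of eight kinds of isomorphism between graph $\mathrm C^*$-algebras.
One of their moves is the \emph{balanced in-split}, in which vertices with the same future redistribute their pasts.
Brix~\cite{Brix} proved that out-splits and balanced in-splits generate one-sided eventual conjugacy of finite graphs with no sinks.
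The key idea of his proof is to create sources which duplicate the future of a given vertex, and then to move edges onto these duplicates.

For gauge-equivariant isomorphism and its stable version, the geometric moves of Eilers and Ruiz are not enough.
For primitive matrices, the stable version is exactly shift equivalence~\cite{BK}.
Eilers and Ruiz report that they have no candidate for a local geometric move which closes the gap~\cite[Section 1.1]{ER},
and they resort to a ``Krieger move'' which is defined by an isomorphism of dimension data.
There is no such gap for Leavitt path algebras, since Bilich and Dor-On~\cite{BD} recently identified graded Morita equivalence with strong shift equivalence.
We address the problem of the missing move for finite graphs with no sinks, and we have three results.

The first result supplies a geometric move.
In a \emph{balanced in-split with delay $k$}, the vertices which redistribute their pasts need only have the same future after $k$ steps.
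Brix's idea of duplicating vertices by sources then gives the following.

\begin{theorem*}[Theorem~\ref{thm:generation}]
Two finite graphs with no sinks are shift equivalent if and only if, after attaching sources, they differ by one delayed balanced in-split.
For graphs which are irreducible up to sources, unital shift equivalence is generated by out-splits and delayed balanced in-splits.
\end{theorem*}

The second result, which is the main one, shows that no local move will do.
We take \emph{local} to mean that the move is implemented by shift equivalences of bounded lag, cf.\ Remark~\ref{rem:local}.
Out-splits and in-splits have lag one, and balanced in-splits have lag two.

\begin{theorem*}[Theorem~\ref{thm:main} and Corollary~\ref{cor:lag}]
For all positive integers $\ell$ and $r$ there are $2^r$ shift equivalent primitive matrices whose $k$'th powers are pairwise not strong shift equivalent for each $k\leq\ell$.
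In particular, neither shift equivalence nor unital shift equivalence is generated by moves of bounded lag.
\end{theorem*}

The theorem of Kim and Roush~\cite{KR99} is the case $\ell=r=1$.
We use their sign-gyration invariant, and we borrow from~\cite{KR92} the idea of twisting the connection between two diagonal blocks by an automorphism.
The difficulty in the primitive case is to make the invariant vanish on \emph{every} automorphism of the dimension module.
In the primitive examples known to us, this is checked by a machine computation of the units of a number field.
Here it follows from two structural observations: a Jordan block makes every automorphism count twice,
and a matrix can be made primitive by adding a summand which is invisible to the invariant.

The third result concerns the one-sided relation of having conjugate higher powers, which was studied by Boyle, Fiebig and Fiebig~\cite{BFF}.
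Brix and Ruiz~\cite[Section 4]{BR} asked whether it implies balanced strong shift equivalence, or at least strong shift equivalence.
Their test case was Ashley's matrix, which Jeandel~\cite{Jeandel} has since shown to be strong shift equivalent to $(2)$.
The answer to both questions is nevertheless negative.

\begin{theorem*}[Corollary~\ref{cor:powers}]
There are primitive matrices whose one-sided shifts have conjugate higher powers but which are not strong shift equivalent.
\end{theorem*}

\section{Preliminaries}

We follow the conventions of~\cite{Brix,LM} and write $\N=\{0,1,2,\ldots\}$.
A graph $E$ has vertex set $E^0$, edge set $E^1$, source and range maps $s_E$ and $r_E$, and adjacency matrix $A_E$.
Matrices act on row vectors. \\

\textbf{Assumption.} \emph{All graphs on which we perform moves are finite and have no sinks.} \\

The \emph{dimension module} $D(A)$ of an $n\times n$ integer matrix $A$ is the direct limit of copies of $\Z^n$ along $A$.
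Its elements are written $[x,i]$, where $[x,i]=[xA,i+1]$, and it carries the automorphism $\delta[x,i]=[xA,i]$.
It is torsion-free, and isomorphisms of dimension modules are always required to intertwine $\delta$.
The map $[x,i]\mapsto t^ix$ identifies $D(A)$ with the quotient of $\Z[t,t^{-1}]^n$ by the row space of $I-tA$, with $\delta=t^{-1}$.

For a graph $E$ we write $D(E)=D(A_E)$, and we call $[x,i]$ positive when $x\geq0$.
Each vertex $v$ has a class $[v]=[e_v,0]$, and
\begin{equation}\label{eq:vertex}
 \delta[v]=\sum_{s_E(e)=v}[r_E(e)].
\end{equation}
Note that $[v]=[w]$ if and only if rows $v$ and $w$ of $A_E^k$ agree for all large $k$.
The \emph{unit} is $u_E=\sum_v[v]$.
Two graphs are shift equivalent if and only if their dimension modules are order isomorphic~\cite[Section 7.5]{LM},
and they are \emph{unitally shift equivalent} if the isomorphism can be chosen to preserve the unit~\cite[Section 3]{BR}.

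We say that $E$ is obtained from a subgraph $G$ by \emph{attaching sources} if $G$ contains every cycle of $E$ and every edge emitted from $G^0$.
Then all long paths in $E$ end in $G$, and we identify $D(E)$ with $D(G)$.
The graphs $E$ and $G$ are strong shift equivalent, because deleting a single source is a shift equivalence of lag one.
If $G$ is strongly connected and not a single cycle, we call $E$ \emph{irreducible up to sources}.

Let $\sigma$ denote the shift on the space $E^\infty$ of one-sided infinite paths.
Graphs $E$ and $F$ are \emph{eventually conjugate}~\cite{Matsumoto} if there are a homeomorphism $h\colon E^\infty\to F^\infty$ and $n\in\N$ with
$\sigma^{n+1}h=\sigma^nh\sigma$ and $\sigma^{n+1}h^{-1}=\sigma^nh^{-1}\sigma$.

\begin{theorem}[{\cite[Section 4]{Brix}}]\label{thm:Brix}
Eventual conjugacy of finite graphs with no sinks is the equivalence relation generated by out-splits and balanced in-splits.
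\end{theorem}

\section{Delayed in-splits}

\begin{definition}[Move \texttt{(I+)} with delay]
Let $E$ and $F$ be graphs with the same vertices, the same edges and the same source map, and let $k\geq1$.
They differ by a \emph{balanced in-split with delay $k$} if there is an equivalence relation $\sim$ on the vertices such that
\begin{enumerate}
 \item[(i)] $r_E(e)\sim r_F(e)$ for every edge $e$, and
 \item[(ii)] equivalent vertices have equal rows in $A_E^k$ and equal rows in $A_F^k$.
\end{enumerate}
\end{definition}

An ordinary balanced in-split has delay one, with the copies of the split vertex forming the only nontrivial class.

\begin{example}
Ashley's graph has eight vertices, each emitting two edges, and all rows of the seventh power of its matrix agree, see~\cite[Section 4]{BR}.
Declare all vertices equivalent and redirect every edge to one fixed vertex.
This is a balanced in-split with delay seven, and it produces the graph of the full $2$-shift with seven sources attached.
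\end{example}

\begin{lemma}\label{lem:delay}
If $E$ and $F$ differ by a balanced in-split with delay $k$, then they are unitally shift equivalent, with lag $2k$.
\end{lemma}

\begin{proof}
Put $A=A_E$ and $B=A_F$.
By (i), each row of $A-B$ is a sum of differences of equivalent vertices, so (ii) gives $(A-B)A^k=0=(A-B)B^k$.
Hence $R=B^k$ and $S=A^k$ satisfy~\eqref{eq:SE} with $\ell=2k$.
The order isomorphism $[x,i]\mapsto[xR,i+k]$ sends $u_E$ to $u_F$.
\end{proof}

The next lemma lets us create as many sources as we need without leaving the eventual conjugacy class.

\begin{lemma}\label{lem:sources}
Suppose $E$ and $E'$ are both obtained from $G$ by attaching sources, and $u_{E'}=\delta^ju_E$ for some $j\in\N$.
Then $E$ and $E'$ are connected by out-splits and balanced in-splits.
\end{lemma}

\begin{proof}
For large $n$, all paths of length at least $n$ in either graph end in $G$.
Moreover, the hypothesis says that each vertex of $G$ receives as many paths of length $n+j$ in $E$ as paths of length $n$ in $E'$.
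Choose a range-preserving bijection $\psi$ between these two sets of paths and put $h(\mu x)=\psi(\mu)x$ for $|\mu|=n+j$.
This is a homeomorphism $E^\infty\to(E')^\infty$ with $\sigma^nh=\sigma^{n+j}$ and $\sigma^{n+j}h^{-1}=\sigma^n$.
It is therefore an eventual conjugacy, and Theorem~\ref{thm:Brix} applies.
\end{proof}

\begin{theorem}\label{thm:generation}
\leavevmode
\begin{enumerate}
 \item Two graphs $G$ and $H$ are shift equivalent if and only if sources can be attached to them so that the resulting graphs differ by a delayed balanced in-split.
 \item Two graphs $E$ and $F$ which are irreducible up to sources are unitally shift equivalent if and only if they are connected by out-splits and delayed balanced in-splits.
 At most one move of delay greater than one is needed.
\end{enumerate}
\end{theorem}

\begin{proof}
Both conditions are sufficient by Lemma~\ref{lem:delay}, since out-splits are unital shift equivalences~\cite[Section 3]{BR}.
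We prove that they are necessary.

\emph{Step 1.}
Identify $D(G)$ and $D(H)$ by an order isomorphism.
Choose $N\geq1$ such that $\delta[w]$ is a nonnegative integer combination of the elements $\delta^{-N}[v]$, $v\in G^0$, for each $w\in H^0$,
and such that the same holds with $G$ and $H$ interchanged.
These combinations are nonzero because there are no sinks.
Put
\[
 V=\big(G^0\times\{0,\ldots,2N\}\big)\amalg\big(H^0\times\{0,\ldots,N\}\big),\qquad c(v,n)=\delta^{-n}[v].
\]
Define a graph $G_1$ on $V$ as follows.
It has a copy of $G$ on $G^0\times\{0\}$, and one edge from $(v,n)$ to $(v,n-1)$ for every $(v,n)\in V$ with $n\geq1$.
For $w\in H^0$, it has edges from $(w,0)$ to $G^0\times\{N\}$ with the multiplicities given by the chosen combination.
Then $G_1$ is $G$ with sources attached, and by~\eqref{eq:vertex} the class of $x\in V$ is $c(x)$.
In the same way, a copy of $H$, the same descending edges, and edges from $G^0\times\{0\}$ to $H^0\times\{N\}$ define a graph $G_2$ on $V$.
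It is $H$ with sources attached, and again the class of $x$ is $c(x)$.

\emph{Step 2.}
Let $E'$ and $F'$ have vertex set $V\times\{1,2\}$ and edge set $G_1^1\amalg G_2^1$.
An edge of $G_i$ from $x$ to $y$ has source $(x,i)$ in both graphs, and its range is $(y,1)$ in $E'$ and $(y,2)$ in $F'$.
Then $E'$ is $G_1$ with sources attached, and $F'$ is $G_2$ with sources attached.
By~\eqref{eq:vertex}, the vertices $(x,1)$ and $(x,2)$ have class $c(x)$ in both graphs.
So the relation $(x,1)\sim(x,2)$ satisfies (i), and it satisfies (ii) for large $k$.
This proves (1).

\emph{Step 3.}
Let $E$ and $F$ be as in (2), with strongly connected parts $G$ and $H$, and carry out Steps 1 and 2 with an identification for which $u_E=u_F=u$.
The graphs $E'$ and $F'$ both have unit $u'=2\sum_{x\in V}c(x)$, and $\delta u'=[y,2N]$ in $D(G)$ for some integer vector $y$.
The number of paths of length $n$ ending at any given vertex of $G$ tends to infinity with $n$.
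Hence for large $j$ we have $\delta^{j+1}u-\delta u'=[z,2N]$ with $z$ strictly positive.
Add to both $E'$ and $F'$ a source, equivalent only to itself, which emits $z_v$ edges to $((v,2N),1)$ for each $v\in G^0$.
The new graphs still differ by a delayed balanced in-split, and both have unit $\delta^ju$.
Lemma~\ref{lem:sources} connects them to $E$ and $F$, respectively.
\end{proof}

\section{The sign-gyration invariant}

In this section, matrices may have negative entries.
An \emph{elementary equivalence over $\Z$} from $A$ to $B$ is a pair $(R,S)$ of integer matrices with $A=RS$ and $B=SR$.
It induces the isomorphism $[x,i]\mapsto[xR,i]$ from $D(A)$ to $D(B)$.
A \emph{chain} is a finite sequence of elementary equivalences, each traversed forwards or backwards.
Following Kim and Roush, we define $\sgc(R,S)\in\Z/2\Z$ as
\begin{equation}\label{eq:sgc}
 \sum_{\substack{i<j\\k>l}}R_{ik}S_{ki}R_{jl}S_{lj}
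 +\sum_{\substack{i<j\\k\geq l}}R_{ik}S_{kj}R_{jl}S_{li}
 +\sum_{i,k}\frac{R_{ik}(R_{ik}-1)}{2}\,S_{ki}^2 .
\end{equation}
We rely on the following theorem, see also the exposition in~\cite{BS}.

\begin{theorem}[Wagoner~\cite{Wagoner90}, Kim and Roush~\cite{KR99}]\label{thm:KR}
Let $A$ and $B$ be square integer matrices.
Every isomorphism $\theta\colon D(A)\to D(B)$ is induced by a chain over $\Z$ from $A$ to $B$,
and the sum of~\eqref{eq:sgc} along the chain depends only on $\theta$.
\end{theorem}

We denote this sum by $\sgc(\theta)$.
It is additive under composition, so its value on an automorphism is unchanged when the automorphism is transported along an isomorphism.

\begin{lemma}\label{lem:formula}
Let $(R,S)$ be an elementary equivalence over $\Z$.
\begin{enumerate}
 \item If $R,S\geq0$ and $\tr(RS)=\tr((RS)^2)=0$, then $\sgc(R,S)=0$.
 \item If $S\equiv0\pmod 2$ or $R\equiv I\pmod4$, then $\sgc(R,S)=0$.
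 \item If $R$ is diagonal with entries $\pm1$, then $\sgc(R,S)=\sum_{R_{ii}=-1}S_{ii}$.
 \item If $R$ and $S$ are compatibly block upper triangular with diagonal blocks $R_1,R_2$ and $S_1,S_2$, then
 $\sgc(R,S)=\sgc(R_1,S_1)+\sgc(R_2,S_2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), every product $R_{ik}S_{ki}$ and every product $R_{ik}S_{kj}R_{jl}S_{li}$ vanishes.
Every term of~\eqref{eq:sgc} is a multiple of an entry of $S$, which gives the first case of (2).
If $R\equiv I\pmod 2$, then an odd term in the first two sums would need $k=i<j=l$, which is excluded.
Only the third sum remains, and this gives the second case of (2), as well as (3).
In (4), the indices of a nonzero term in the second or third sum form a closed path, so they lie in one block.
In a nonzero term of the first sum, $i$ and $k$ lie in one block and so do $j$ and $l$.
The conditions $i<j$ and $k>l$ force these blocks to coincide.
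\end{proof}

If $(R,S)$ is an elementary equivalence and $C$ is square, then $(R\oplus I,S\oplus C)$ and $(I\oplus R,C\oplus S)$ have the same invariant as $(R,S)$, by (2) and (4).
It follows that
\begin{equation}\label{eq:sum}
 \sgc(\theta_1\oplus\theta_2)=\sgc(\theta_1)+\sgc(\theta_2).
\end{equation}

We now exhibit two kinds of matrices all of whose automorphisms have trivial invariant.

\begin{lemma}\label{lem:divisible}
If $C\equiv0\pmod4$, then $\sgc$ vanishes on every automorphism of $D(C)$.
\end{lemma}

\begin{proof}
We may assume that $D=D(C)$ is nonzero.
The matrix $C/4$ induces an endomorphism $\eta$ of $D$ with $\delta=4\eta$, and $\eta$ commutes with all automorphisms because $D$ is torsion-free.
Call a finitely generated subgroup $L\subseteq D$ a \emph{lattice} if $\eta L\subseteq L$ and $\bigcup_n\delta^{-n}L=D$.
The elements $[x,0]$ form a lattice, and a sum of two lattices is a lattice.
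Choose a basis in each lattice $L$ and let $C_L$ be the matrix of $\delta$ on $L$.
Then $D(C_L)$ is canonically identified with $D$.

We claim that the resulting isomorphism $D(C_{L'})\to D(C_L)$ has trivial invariant, for any two lattices and any bases.
By comparing both with $L+L'$, we may assume that $L'\subseteq L$.
The groups $L_i=L'+(2\eta)^iL$ are lattices with $L_0=L$ and
\[
 2\eta L_i\subseteq L_{i+1}\subseteq L_i .
\]
Since $(2\eta)^{2n}L\subseteq\delta^nL\subseteq L'$ for large $n$, we have $L_i=L'$ for large $i$.
Let $R$ be the matrix of the inclusion $L_{i+1}\to L_i$ and let $S$ be the matrix of $\delta\colon L_i\to L_{i+1}$.
Then $(R,S)$ is an elementary equivalence from $C_{L_{i+1}}$ to $C_{L_i}$ which induces the identity of $D$.
As $\delta=2(2\eta)$, the matrix $S$ is even, and Lemma~\ref{lem:formula}(2) proves the claim.

Given an automorphism $\alpha$ and a lattice $L$, equip $L'=\alpha L$ with the image of the basis of $L$.
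Then $C_{L'}=C_L$, and the isomorphism in the claim is $\alpha$ transported to $D(C_L)$.
Hence $\sgc(\alpha)=0$.
\end{proof}

\begin{proposition}\label{prop:rigid}
Let $Z$ be an integer matrix of finite order, let $C\equiv0\pmod4$, and put $T=\left(\begin{smallmatrix}Z&Z\\0&Z\end{smallmatrix}\right)$.
For every $m\geq1$, the invariant $\sgc$ vanishes on every automorphism of $D(T^m\oplus C^m)$.
\end{proposition}

\begin{proof}
The eigenvalues of $T^m$ are roots of unity, while those of $C^m$ are algebraic integers divisible by $4$.
So the two matrices have no eigenvalue in common, and every automorphism preserves both summands.
By~\eqref{eq:sum} and Lemma~\ref{lem:divisible}, it suffices to consider an automorphism of $D(T^m)$.
Since $T$ is invertible over $\Z$, this is an invertible integer matrix $R$ commuting with $T^m$, and it is induced by $(R,R^{-1}T^m)$.
Some power of $T^m$ equals $\left(\begin{smallmatrix}I&nI\\0&I\end{smallmatrix}\right)$ with $n\geq1$, and commuting with this matrix forces
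$R=\left(\begin{smallmatrix}R_1&R_2\\0&R_1\end{smallmatrix}\right)$.
By Lemma~\ref{lem:formula}(4), the invariant is $2\sgc(R_1,R_1^{-1}Z^m)=0$.
\end{proof}

\section{Shift equivalences of bounded lag}

The \emph{support} of a square matrix $M$ is the directed graph with one edge from $i$ to $j$ whenever $M_{ij}\neq0$.
We need two lemmas to turn integer matrices into primitive matrices without short cycles.
The first uses the standard presentation of matrices by polynomial matrices, cf.~\cite{BS}.

\begin{lemma}\label{lem:girth}
Let $Z$ be a square integer matrix and let $K\geq1$.
If $\det(I-tZ)\equiv1\pmod{t^{K+1}}$, then there is an integer matrix $Z'$ with $D(Z')\cong D(Z)$ whose support has no cycle of length at most $K$.
\end{lemma}

\begin{proof}
Over $\Z[t]/(t^{K+1})$, every element congruent to $1$ modulo $t$ is a unit, so Gaussian elimination reduces $I-tZ$ to a diagonal matrix of determinant one.
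By Whitehead's lemma, $I-tZ$ is then a product of elementary matrices over this ring.
Lifting their inverses gives a matrix $U$, invertible over $\Z[t]$, such that $U(I-tZ)=I-M$ with $M\equiv0\pmod{t^{K+1}}$.

For each monomial $ct^d$ in the entry $M_{ij}$, join $i$ to $j$ by a path of length $d$ through $d-1$ new vertices.
Give its first edge weight $c$ and its other edges weight $1$, and let $Z'$ be the matrix of weights.
All cycles have length greater than $K$.
Eliminating the new vertices from the presentation of $D(Z')$ by $I-tZ'$ leaves the presentation by $I-M$, and this matrix has the same row space as $I-tZ$.
\end{proof}

\begin{lemma}\label{lem:primitive}
Let $M_1,\ldots,M_s$ be square integer matrices of the same size, and suppose the union of their supports has no cycle of length at most $K$.
Then there are a matrix $C\equiv0\pmod4$, a matrix $W\equiv I\pmod 4$ which is invertible over $\Z$, and primitive nonnegative integer matrices $A_1,\ldots,A_s$ such that
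\[
 A_iW=W(M_i\oplus C)\qquad\text{and}\qquad \tr(A_i^n)=0\quad\text{for }1\leq n\leq K .
\]
\end{lemma}

\begin{proof}
In the union of the supports, join each ordered pair of vertices, equal or not, by two paths of lengths $K+1$ and $K+2$ through new vertices.
The adjacency matrix $J$ of the resulting graph is primitive and has no cycle of length at most $K$.
Extend each $M_i$ by zeros to a matrix $\bar M_i=M_i\oplus0$ of the same size as $J$.
Let $q$ be a multiple of $4$ which exceeds $16$ times the absolute value of every entry of every $M_i$, and put $X=qJ$.
Define
\[
 A_i=\begin{pmatrix}
 \bar M_i+16X&4(X-\bar M_i)&4X\\
 4X&X&X\\
 4(X-\bar M_i)&X+16\bar M_i&X
 \end{pmatrix},\qquad
 W=\begin{pmatrix}I&4I&0\\0&I&0\\-4I&-16I&I\end{pmatrix}.
\]
All nine blocks of $A_i$ are nonnegative and have the same support as $J$.
So $A_i$ is primitive and has no cycle of length at most $K$.
Finally,
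\[
 A_iW=\begin{pmatrix}\bar M_i&4X&4X\\0&X&X\\-4\bar M_i&X&X\end{pmatrix}
 =W\begin{pmatrix}\bar M_i&0&0\\0&X&X\\0&17X&17X\end{pmatrix},
\]
so we may take $C=0\oplus\left(\begin{smallmatrix}X&X\\17X&17X\end{smallmatrix}\right)$.
\end{proof}

If $(R,S)$ is an elementary equivalence from $A$ to $B$, then $(R,SA^{m-1})$ is one from $A^m$ to $B^m$.
Applying this to each step of a chain gives the \emph{$m$'th power} of the chain.

\begin{theorem}\label{thm:main}
For all positive integers $\ell$ and $r$ there are shift equivalent primitive matrices $A_\varepsilon$, $\varepsilon\in\{0,1\}^r$, such that
$A_\varepsilon^k$ and $A_{\varepsilon'}^k$ are not strong shift equivalent whenever $\varepsilon\neq\varepsilon'$ and $1\leq k\leq\ell$.
\end{theorem}

\begin{proof}
Fix odd primes $p_1<\cdots<p_r$ greater than $\ell$ and put $K=2\ell p_r$.

\emph{Step 1.}
Let $P_i$ be the permutation matrix of a cycle of length $p_i$, let $Q_i$ be the companion matrix of the polynomial $(x^{Kp_i}-1)/(x^{p_i}-1)$, and put
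\[
 Z=\bigoplus_{i=1}^r(P_i\oplus Q_i).
\]
Then $Z$ has finite order, and $\det(I-tZ)=\prod_i(1-t^{Kp_i})\equiv1\pmod{t^{K+1}}$.
For $\varepsilon\in\{0,1\}^r$, let $U_\varepsilon$ be the diagonal matrix which is $(-1)^{\varepsilon_i}$ on the block of $P_i$ and $1$ on the block of $Q_i$.
It commutes with $Z$.
Put
\[
 T_\varepsilon=\begin{pmatrix}Z&U_\varepsilon Z\\0&Z\end{pmatrix}.
\]
If $R=U_\varepsilon U_{\varepsilon'}\oplus I$, then $(R,RT_\varepsilon^m)$ is an elementary equivalence from $T_\varepsilon^m$ to $T_{\varepsilon'}^m$.
The trace of $P_i^m$ is the odd number $p_i$ if $p_i$ divides $m$, and it is zero otherwise.
Lemma~\ref{lem:formula}(3) therefore gives
\begin{equation}\label{eq:twist}
 \sgc(R,RT_\varepsilon^m)=\#\{i : \varepsilon_i\neq\varepsilon_i'\text{ and }p_i\text{ divides }m\}\pmod 2 .
\end{equation}

\emph{Step 2.}
Choose $Z'$ as in Lemma~\ref{lem:girth}.
By Theorem~\ref{thm:KR} there is a chain from $Z$ to $Z'$, and after interchanging $R$ and $S$ in its backward steps we may assume that all steps go forwards.
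A step $(R,S)$ can be applied to the upper diagonal block of a block triangular matrix by means of the elementary equivalence
\[
 \left(\begin{pmatrix}R&F\\0&Y\end{pmatrix},\begin{pmatrix}S&0\\0&I\end{pmatrix}\right)
 \quad\text{from}\quad\begin{pmatrix}RS&F\\0&Y\end{pmatrix}\quad\text{to}\quad\begin{pmatrix}SR&SF\\0&Y\end{pmatrix},
\]
and to the lower diagonal block by means of
\[
 \left(\begin{pmatrix}I&0\\0&R\end{pmatrix},\begin{pmatrix}Y&F\\0&S\end{pmatrix}\right)
 \quad\text{from}\quad\begin{pmatrix}Y&F\\0&RS\end{pmatrix}\quad\text{to}\quad\begin{pmatrix}Y&FR\\0&SR\end{pmatrix}.
\]
Applying our fixed chain first to the upper block and then to the lower block, we obtain a chain from $T_\varepsilon$ to a matrix
\[
 M_\varepsilon=\begin{pmatrix}Z'&F_\varepsilon\\0&Z'\end{pmatrix}.
\]
All matrices in this chain are block upper triangular, and their diagonal blocks do not depend on $\varepsilon$.
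The same is true of the $m$'th power of the chain.
By Lemma~\ref{lem:formula}(4), the induced isomorphism
\[
 \varphi_{\varepsilon,m}\colon D(T_\varepsilon^m)\to D(M_\varepsilon^m)
\]
has an invariant which does not depend on $\varepsilon$.

\emph{Step 3.}
A cycle in the union of the supports of the matrices $M_\varepsilon$ lies in one diagonal block, so it has length greater than $K$.
Lemma~\ref{lem:primitive} provides $C$, $W$ and primitive matrices $A_\varepsilon$.
These are connected to one another by chains over $\Z$, and primitive matrices which are shift equivalent over $\Z$ are shift equivalent~\cite[Theorem 7.3.6]{LM}.

The pair $(W,W^{-1}A_\varepsilon^m)$ is an elementary equivalence from $A_\varepsilon^m$ to $M_\varepsilon^m\oplus C^m$, and its invariant is zero by Lemma~\ref{lem:formula}(2).
Composing with $\varphi_{\varepsilon,m}^{-1}\oplus\mathrm{id}$, we obtain isomorphisms
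\[
 \psi_{\varepsilon,m}\colon D(A_\varepsilon^m)\to D(T_\varepsilon^m\oplus C^m)
\]
whose invariant does not depend on $\varepsilon$.

\emph{Step 4.}
Suppose $\varepsilon_i\neq\varepsilon_i'$ and $k\leq\ell$, and put $m=kp_i$.
Then $p_i$ is the only one of our primes which divides $m$, so~\eqref{eq:twist} equals $1$.
By~\eqref{eq:sum}, there is an isomorphism $\tau\colon D(T_\varepsilon^m\oplus C^m)\to D(T_{\varepsilon'}^m\oplus C^m)$ with invariant $1$.
The isomorphism $\psi_{\varepsilon',m}^{-1}\circ\tau\circ\psi_{\varepsilon,m}$ from $D(A_\varepsilon^m)$ to $D(A_{\varepsilon'}^m)$ then also has invariant $1$.
Moreover, $D(A_\varepsilon^m)$ is isomorphic to $D(T_0^m\oplus C^m)$, so all its automorphisms have invariant $0$ by Proposition~\ref{prop:rigid}.
Hence \emph{every} isomorphism $D(A_\varepsilon^m)\to D(A_{\varepsilon'}^m)$ has invariant $1$.

If $A_\varepsilon^k$ and $A_{\varepsilon'}^k$ were strong shift equivalent, then taking $p_i$'th powers would give a chain of nonnegative elementary equivalences from $A_\varepsilon^m$ to $A_{\varepsilon'}^m$.
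Traces of powers are constant along a chain, and $\tr(A_\varepsilon^m)=\tr(A_\varepsilon^{2m})=0$ because $2m\leq K$.
By Lemma~\ref{lem:formula}(1), the chain would induce an isomorphism with invariant $0$, which is a contradiction.
\end{proof}

\begin{definition}
Two square nonnegative integer matrices are \emph{$\ell$-equivalent} if they are connected by a finite sequence of shift equivalences of lag at most $\ell$.
A family of moves on graphs has \emph{bounded lag} if there is an $\ell$ such that each move in the family relates graphs whose adjacency matrices are $\ell$-equivalent.
\end{definition}

\begin{corollary}\label{cor:lag}
No two of the matrices in Theorem~\ref{thm:main} are $\ell$-equivalent.
No family of moves of bounded lag generates shift equivalence of primitive graphs, or unital shift equivalence of graphs which are irreducible up to sources.
In particular, the delay in Theorem~\ref{thm:generation} cannot be bounded.
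\end{corollary}

\begin{proof}
If $(R,S)$ is a shift equivalence of lag $n\leq\ell$ from $A$ to $B$, then $(R,SA^{\ell-n})$ is a nonnegative elementary equivalence from $A^\ell$ to $B^\ell$.
So $\ell$-equivalent matrices have strong shift equivalent $\ell$'th powers, and the assertions about shift equivalence follow.

For the unital assertion we adjust the unit by a source, as Eilers and Ruiz do for the example of Kim and Roush, cf.~\cite[Section 4]{BR}.
Let $E$ and $H$ be the graphs of two of the matrices, and let $\theta\colon D(E)\to D(H)$ be an order isomorphism.
For large $j$, primitivity gives $\delta^{j+1}\theta(u_E)-\delta u_H=[z,0]$ with $z$ strictly positive.
Let $F$ be $H$ with one source attached which emits $z_v$ edges to each vertex $v$.
Then $u_F=\delta^j\theta(u_E)$, so $E$ and $F$ are unitally shift equivalent.
They are not $\ell$-equivalent, because $F$ is $1$-equivalent to $H$.
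The last assertion now follows from Lemma~\ref{lem:delay}.
\end{proof}

\begin{remark}\label{rem:local}
Bounded lag covers every move whose invariance is verified by cutting vertices into pieces and counting paths of bounded length.
Indeed, suppose nonnegative matrices $R$ and $S$ satisfy the equations~\eqref{eq:SE} only after multiplication on the right by $A^k$ or $B^k$, as appropriate.
Then $(RB^k,SA^k)$ is a shift equivalence of lag $\ell+2k$.
Corollary~\ref{cor:lag} does not exclude moves which alter few vertices but are subject to a condition on arbitrarily long paths.
\end{remark}

\begin{remark}
By~\cite{BK}, the stabilized Cuntz--Krieger algebras of the matrices $A_\varepsilon$ are gauge-equivariantly isomorphic.
So the relation \texttt{010} of~\cite{ER} is not generated by moves of bounded lag, even among simple Cuntz--Krieger algebras.
By~\cite{BD}, the same matrices define $2^r$ simple Leavitt path algebras with isomorphic ordered graded $K_0$-modules, no two of which are graded Morita equivalent.
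\end{remark}

\section{Conjugate higher powers}

Two matrices $A$ and $B$ have \emph{conjugate higher powers} if the one-sided edge shifts of $A^n$ and $B^n$ are conjugate for all large $n$.
This implies shift equivalence~\cite{BFF,BR}.
We show that for primitive matrices the converse holds up to strong shift equivalence.

We use the following theorem of Ashley~\cite{Ashley}.
Let $A$ and $B$ be primitive matrices with the same spectral radius, and let $X_A$ and $X_B$ be their two-sided edge shifts.
Suppose that the dimension module of $B$ is a quotient of that of $A$, and that the period of every periodic point of $X_A$ is divisible by the period of some periodic point of $X_B$.
Then there is a right-closing factor code $X_A\to X_B$.

\begin{proposition}\label{prop:powers}
If $A$ and $B$ are shift equivalent primitive matrices, then $A$ is strong shift equivalent to a primitive matrix $A'$ such that $A'$ and $B$ have conjugate higher powers.
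\end{proposition}

\begin{proof}
The transposes $A^t$ and $B^t$ are shift equivalent, so they have isomorphic dimension modules and the same numbers of periodic points.
Ashley's theorem gives a right-closing factor code $X_{A^t}\to X_{B^t}$.
After recoding its domain, it is induced by a right-covering graph homomorphism~\cite[Proposition 5.1.11 and Section 8.2]{LM}.
Thus there are a primitive matrix $M$, strong shift equivalent to $A^t$, and an amalgamation matrix $S$ with $MS=SB^t$.
Here, $S$ is a $\{0,1\}$-matrix with exactly one $1$ in each row and at least one $1$ in each column.

The space of rational vectors $x$ with $xS=0$ is invariant under $M$, and $M$ acts as $B^t$ on the quotient by this space.
Since $M$ and $B^t$ have the same nonzero eigenvalues with multiplicity, $M$ is nilpotent on the space.
So for large $n$, any two vertices with equal rows in $S$ have equal rows in $M^n$.
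That is, $M^n=SR_n$ for a nonnegative integer matrix $R_n$.
From $SR_nS=M^nS=S(B^t)^n$ we get $R_nS=(B^t)^n$.
With $A'=M^t$, this reads
\[
 B^n=S^tR_n^t,\qquad (A')^n=R_n^tS^t .
\]
As $S^t$ is a division matrix, the graph of $(A')^n$ is an out-split of the graph of $B^n$~\cite[Theorem 2.4.14]{LM}.
Their one-sided edge shifts are therefore conjugate.
\end{proof}

\begin{corollary}\label{cor:powers}
For every $\ell\geq1$ there are primitive matrices which have conjugate higher powers but are not $\ell$-equivalent.
In particular, having conjugate higher powers implies neither strong shift equivalence nor balanced strong shift equivalence.
\end{corollary}

\begin{proof}
Apply Proposition~\ref{prop:powers} to two of the matrices in Theorem~\ref{thm:main} and use Corollary~\ref{cor:lag}.
Balanced strong shift equivalence in the sense of~\cite{BR} is generated by out-splits and balanced in-splits, so it implies strong shift equivalence.
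\end{proof}

\end{document}
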